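\documentclass[leqno]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lm}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\chr}{char}
\def\Rad{\mathrm{Rad}}
\def\SL{\mathrm{SL}}
\def\Z{\mathbb Z}
\def\Q{\mathbb Q}
\def\C{\mathbb C}
\def\g{\mathfrak g}
\def\m{\mathfrak m}
\def\al{\alpha}
\def\ck{^{\vee}}
\def\ot{\otimes}
\def\eqw{\equiv_{\rm w}}
\def\cA{\mathcal A}
\def\bD{\mathbf D}
\def\bH{\mathbf H}
\def\bL{\mathbf L}
\def\bS{\mathbf S}
\def\bT{\mathbf T}
\def\bU{\mathbf U}

\begin{document}
\title{Elementary Equivalence of\\ Indefinite Kac-Moody Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}\noindent
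We classify the split simply connected Kac-Moody groups of indefinite type up to elementary equivalence, over all fields that are not algebraic over a finite field. In characteristic $0$, a complete invariant is the Cartan matrix together with the weak second-order theory of the field.
\end{abstract}

\section{Introduction}

A theorem of Malcev \cite{Mal} says that the first-order theory of a classical linear group over a field records the type of the group and the first-order theory of the field, and nothing else. The same holds for Chevalley groups \cite{Bu,ST}. The corresponding problem for Kac-Moody groups was discussed by Plotkin \cite{P} and taken up by Morita and Plotkin \cite{MP}. They proved theorems of Malcev's kind for untwisted affine groups, and for groups of any type over fields algebraic over a finite field. This leaves open the groups of indefinite type over $\Q$, $\mathbb R$, $\C$, and every other field with an element of infinite multiplicative order.

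Here we settle the problem for these groups. The answer differs from the classical one: elementary equivalence of the ground fields is necessary, but it is not sufficient.

To state the results, let $G_A(K)$ be the minimal simply connected Kac-Moody group over a field $K$ with generalized Cartan matrix $A$, and let $T$ be its standard torus. Write $\equiv$ for elementary equivalence. Write $K\eqw K'$ if the fields $K$ and $K'$ satisfy the same \emph{weak second-order} sentences, that is, sentences in which one may also quantify over finite subsets. Suppose that $A$ and $B$ are indecomposable, that $A$ has indefinite type, and that $K$ is not algebraic over a finite field. The field $K'$ is arbitrary, and neither matrix need be symmetrizable.

Our first main result, Theorem \ref{Torus}, says that an equivalence $G_A(K)\equiv G_B(K')$ remains valid when a predicate for the standard torus is added to the language. The second, Theorem \ref{Main}, says that
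$$G_A(K)\equiv G_B(K')\iff K\eqw K'\ \text{ and }\ G_A(K)\simeq G_B(K).$$
If $K$ has characteristic $0$ or is imperfect, the last condition means that $A$ and $B$ agree up to reindexing. It follows, for example, that $G_A(\overline\Q)$ and $G_A(\C)$ are not elementarily equivalent.

The isomorphism problem for these groups was solved by Caprace \cite{C}, following his work with M\"uhlherr \cite{CM}. That solution does not apply to ultrapowers, which are no longer Kac-Moody groups. We do borrow from it the plan of locating the torus by means of bounded subgroups and then finding the root groups in centralizers of subtori. The new difficulty is that boundedness, infinite order and generation are not first-order conditions.

We deal with this in three steps. First, we show that the pair $(G,T)$ interprets the ground field together with its finite subsets. A finite set is encoded by the unipotent parts of the elements in a coset $vT$. (Weak second-order logic arises in a similar way for polynomial rings and for various groups; see \cite{KMS,MN}.) Second, we show that a commutative subgroup on which an indefinite Weyl group acts by its reflection representation is bounded. In the case of maximal rank, Galois descent then shows that the torus it determines is split. Third, we use powers of elements of $T$ to express that a given set of reflections generates the Weyl group. This recovers the matrix.

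\medskip
\noindent{\em Assumptions and notation.}
\smallskip

All generalized Cartan matrices are indecomposable. We write $A\sim B$ if $A$ and $B$ agree up to reindexing, and $\rank A$ is the rank of $A$ as a matrix. A field is \emph{locally finite} if it is algebraic over a finite field. We often assume:
\begin{equation}\tag{H}
\text{$A$ has indefinite type and $K$ is not locally finite.}
\end{equation}
In that case $c$ denotes an element of infinite order in $K^\times$. We put $[x,y]=xyx^{-1}y^{-1}$. Objects attached to a second group $G'=G_B(K')$ carry a prime.

\section{Kac-Moody groups}

Let $A=(a_{ij})$ be an $n\times n$ generalized Cartan matrix and let $K$ be a field. We first recall the structure of $G=G_A(K)$, and then compute some centralizers.

The root and coroot lattices $Q=\bigoplus\Z\al_i$ and $Q\ck=\bigoplus\Z\al_i\ck$ are paired by $\al_j(\al_i\ck)=a_{ij}$. Let $W$ be the Weyl group and $\Phi$ the set of real roots. Each $\al\in\Phi$ has a reflection $r_\al$ and a coroot $\al\ck$, which is primitive in $Q\ck$. The integers $\beta(\al\ck)$ and $\al(\beta\ck)$ have the same sign.

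The group $G$ contains the torus $T=Q\ck\ot K^\times$, the root groups $U_\al=\{x_\al(a):a\in K\}$ for $\al\in\Phi$, and a subgroup $N$ with $N/T=W$. Put $h_\al(a)=\al\ck\ot a$ and $G_\al=\langle U_\al,U_{-\al}\rangle$. Roots are regarded as characters of $T$, and $\ker\al$ denotes the kernel in $T$. The positive and the negative root groups generate subgroups $U^+$ and $U^-$. The following facts are standard \cite{T,R,Mar}.

\begin{itemize}
\item[(G1)] We have $tx_\al(a)t^{-1}=x_\al(\al(t)a)$ for $t\in T$, and $N$ acts on $T$ and permutes the root groups through $W$. There is an isomorphism $\SL_2(K)\to G_\al$ taking the two unitriangular subgroups to $U_{\pm\al}$ and $\mathrm{diag}(a,a^{-1})$ to $h_\al(a)$.

\item[(G2)] For either sign, every $g\in G$ is uniquely a product $u\nu u'$ with $\nu\in N$, $u'\in U^\pm$ and $u\in U^\pm\cap\nu U^\mp\nu^{-1}$. The last group is a product, with uniqueness, of finitely many root groups. Also $NU^+\cap NU^-=N$ and $TU^+\cap U^-=1$. The two standard parabolic subgroups of type $\{i\}$ intersect in $TG_{\al_i}$.

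\item[(G3)] If $\al,\beta\in\Phi$ and $\beta(\al\ck)>0$, then $\{\al,\beta\}$ is prenilpotent. Hence either $\al+\beta$ is a real root, or it is not a root and $U_\al$ commutes with $U_\beta$.

\item[(G4)] $G$ has an adjoint representation $\Ad$ on a Lie algebra $\g$ over $K$ graded by $Q$. The torus acts through the grading, and root elements act locally unipotently. The kernel of $\Ad$ is the centre $Z=\bigcap_i\ker\al_i$.

\item[(G5)] For $1\ne u\in U_\al$, let $m(u)$ be the unique element of $U_{-\al}uU_{-\al}\cap N$. Tits' presentation of $G$ can be written in the generators $x_{\al_i}(a)$ and $m_i=m(x_{\al_i}(1))$. Its relations are then the instances of a recursively enumerable list of \emph{schemes}, independent of $K$. A scheme is a word in the $m_i^{\pm1}$ and in symbols $x_{\al_i}(f)$, where $f$ is an integer Laurent polynomial. An instance is obtained by giving the variables values in $K$, nonzero where required.
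\end{itemize}

Assume (H) for the rest of this section. By \cite[Theorem 4.3]{K}, we can fix $\lambda\in Q\ck$ with $\al_i(\lambda)>0$ for all $i$. Put
$$\Rad=\{\mu\in Q\ck:\al_i(\mu)=0\text{ for all }i\},\qquad E=(Q\ck/\Rad)\ot\Q.$$
Then $\dim E=\rank A$. If $w\lambda\in\lambda+\Rad$, then $w$ preserves the positive roots, so $w=1$. Thus the infinite group $W$ acts faithfully on $E$. The action is absolutely irreducible: a nonzero invariant subspace contains a vector $\mu$ with some $\al_i(\mu)\neq0$, hence contains $\al_i\ck$, and hence contains all simple coroots.

\begin{lm}\label{Cent}
\begin{itemize}
\item[\rm(a)] The normalizer of $T$ is $N$. An element that commutes with $\lambda\ot c$ modulo $Z$ lies in $T$.
\item[\rm(b)] For $\al\in\Phi$, there is $t_\al\in\ker\al$ on which no real root other than $\pm\al$ is trivial. Moreover $C_G(\ker\al)=TG_\al$.
\item[\rm(c)] The subgroups $\ker\al$, $\al\in\Phi$, are the maximal members of the family $\{C_T(g):g\in G\setminus N\}$.
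\end{itemize}
\end{lm}

\begin{proof}
Write $g=u\nu u'$ as in (G2), for either sign, and let $w$ be the image of $\nu$ in $W$. If $gtg^{-1}=t'$ with $t,t'\in T$, then $g=t'^{-1}gt$, and uniqueness gives
\begin{equation}\label{unique}
t'=w(t)\quad\text{and}\quad [t',u]=1.
\end{equation}

(a): Take $t=\lambda\ot c$. No real root is trivial on $w(t)$, so $u=1$ for both signs, and $g\in N$. If $t'\in tZ$, then $w\lambda\in\lambda+\Rad$, so $w=1$.

(b): We may take $\al=\al_i$. The vector $\mu=\lambda+r_\al\lambda$ is killed by $\al$, and all other positive real roots are positive on it. So we can take $t_\al=\mu\ot c$. An element of $W$ fixing $\mu$ makes no positive root other than $\al$ negative, and so equals $1$ or $r_\al$. By (\ref{unique}), the centralizer of $t_\al$ lies in both parabolic subgroups of type $\{i\}$. Thus $C_G(\ker\al)\subseteq TG_\al$, and the reverse inclusion is clear.

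(c): If $g\notin N$, then $u\ne1$ for one of the signs. If $u$ has a nontrivial factor in $U_\beta$, then $C_T(g)\subseteq\ker\beta$ by (\ref{unique}). On the other hand $\ker\al=C_T(x_\al(1))$, and by (b) there are no proper inclusions among these kernels.
\end{proof}

\section{Two lemmas on real roots}

Suppose that $A$ has indefinite type. The first lemma below will be used to encode finite sets, and the second to identify the simple roots. The calculation with a sum of two real roots is of the kind found in \cite{Mo,BP}.

\begin{lm}\label{Commute}
For $\beta\in\Phi$, the orbit $W\beta$ contains distinct roots $\gamma_k$, $k\in\Z$, no two of them opposite, whose root groups commute pairwise.
\end{lm}

\begin{proof}
The orbit is infinite, since it spans $E^*$. Hence it contains a root $\al\ne\beta$ with $\al\ck\equiv\beta\ck \pmod{4Q\ck}$. As $\beta\ck$ is primitive, $\al\ne-\beta$. Both $\al(\beta\ck)$ and $\beta(\al\ck)$ are congruent to $2$ modulo $4$, so
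$$\kappa:=\al(\beta\ck)\beta(\al\ck)-2\ge2.$$
On the plane spanned by $\al$ and $\beta$, the element $w=r_\al r_\beta$ is nontrivial, with determinant $1$ and trace $\kappa$. So $w$ has infinite order. Since $r_\beta$ inverts $w$, the roots $\gamma_k=w^k\beta$ are distinct.

The integers $y_k=\gamma_k(\beta\ck)$ satisfy $y_0=2$, $y_{\pm1}=\kappa$ and $y_{k+1}+y_{k-1}=\kappa y_k$. Therefore $\gamma_k(\gamma_l\ck)=y_{k-l}>0$ for all $k,l$. Also $w\beta\ck=-\beta\ck+\al(\beta\ck)\al\ck\equiv\beta\ck$, so $\gamma_k\ck\equiv\beta\ck\pmod{4Q\ck}$ for all $k$.

Let $\gamma,\gamma'$ be two of these roots, and suppose that $\delta=\gamma+\gamma'$ is a real root. Then $\delta(\gamma\ck)$ and $\delta({\gamma'}\ck)$ are positive multiples of $4$. So $\gamma(\delta\ck)$ and $\gamma'(\delta\ck)$ are positive, and their sum is $2$. Hence $r_\delta\gamma=\gamma-\delta=-\gamma'$. Passing to coroots,
$$\gamma\ck+{\gamma'}\ck=\delta(\gamma\ck)\,\delta\ck\in4Q\ck.$$
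The left side is congruent to $2\beta\ck$, which is a contradiction. Now apply (G3).
\end{proof}

\begin{lm}\label{Base}
Let $\beta_1,\dots,\beta_k\in\Phi$ have linearly independent coroots, with $\beta_j(\beta_i\ck)\le0$ for $i\ne j$. If the $r_{\beta_i}$ generate $W$, then $\{\beta_1,\dots,\beta_k\}=\pm w\{\al_1,\dots,\al_n\}$ for some $w\in W$.
\end{lm}

\begin{proof}
We work in the complex Kac-Moody algebra $\mathfrak l$ of the transpose of $A$, whose real roots are our coroots. The conjugacy classes of reflections give a basis of the abelianization of $W$ over $\Z/2\Z$. So each class contains some $r_{\beta_i}$, and each real root of $\mathfrak l$ lies in some $W\beta_i\ck$. Since $(\beta_j(\beta_i\ck))$ is a generalized Cartan matrix, each real root is therefore an integer combination of the $\beta_i\ck$ with coefficients of one sign.

Let $i\neq j$ and $\gamma=\beta_i\ck-\beta_j\ck$. We have just seen that $\gamma$ is not a real root. With $x=1-\beta_i(\beta_j\ck)\geq1$ and $y=1-\beta_j(\beta_i\ck)\geq 1$, we have
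$$(xy-1)\gamma+(1+y)\,r_{\beta_i}\gamma+(1+x)\,r_{\beta_j}\gamma=0.$$
As $W$ preserves the sign of an imaginary root, $\gamma$ is not an imaginary root either.

So root vectors $e_i,f_i$ for $\pm\beta_i\ck$ satisfy $[e_i,f_j]=0$ for $i\ne j$. The subalgebra that they generate together with the Cartan subalgebra is stable under lifts of the $r_{\beta_i}$. It thus contains all real root spaces and equals $\mathfrak l$. Hence every root of $\mathfrak l$ is an integer combination of the $\beta_i\ck$ with coefficients of one sign. By \cite[Proposition 5.9]{K}, an independent set of roots with this property is $W$-conjugate, up to sign, to the set of simple roots.
\end{proof}

\section{Bounded subgroups}

In this section $A$ and $K$ are arbitrary. Let $X$ be the product of the Davis realizations of the two buildings of $G$. This is a complete CAT(0) piecewise Euclidean complex of finite dimension $d$ with finitely many shapes of cells, and $G$ acts on it by cellular isometries \cite{D}. By \cite{Br}, every element of $G$ is elliptic or hyperbolic, and the set of translation lengths is discrete.

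A subgroup is \emph{bounded} if it fixes a point of $X$ or, equivalently, has a bounded orbit. Examples are $T$, the finite subgroups, and the subgroups generated by finitely many commuting elliptic elements. We use the following description of the point stabilizers \cite[Chapters 6 and 10]{R}; see also \cite{CM,C}.

\begin{prop}\label{Alg}
Every bounded subgroup is conjugate to a subgroup of a group $H$ with the following properties. We have $T\subseteq H\subseteq G$ and $\Ad H\subseteq\bH(K)$, where $\bH=\bL\ltimes\bU$ is a connected linear algebraic $K$-group acting faithfully on $\g$, and $\g$ is a union of finite dimensional rational $\bH$-modules. The group $\bU$ is unipotent. The group $\bL$ is split reductive, with simple roots $\al_j$, $j\in J$, for some $J$ of finite type. It has a split maximal torus $\bT$, the image of $Q\ck\ot\mathbf G_m$, of dimension $\rank A$. Every $K$-split torus of $\bH$ is conjugate under $H$ to a subtorus of $\bT$.
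\end{prop}

We also need two consequences of nonpositive curvature.

\begin{lm}\label{CAT}
\begin{itemize}
\item[\rm(a)] Let $\cA\subseteq G$ be abelian. Its elliptic elements form a subgroup $\cA_0$, and $\cA/\cA_0$ is free abelian of rank at most $d$. The normalizer of $\cA$ acts on $\cA/\cA_0$ through a finite group, whose order divides an integer $M$ depending only on $d$.
\item[\rm(b)] Let $S$ be a bounded subgroup, and let $v$ be an elliptic element whose $S$-conjugates commute pairwise. Then $\langle S,v\rangle$ is bounded.
\end{itemize}
\end{lm}

\begin{proof}
(a): If $g\in\cA$ is hyperbolic, its minimal set splits as $Y\times\mathbb R$. The group $\cA$ respects this splitting, acting by semisimple isometries on $Y$ and by translations on $\mathbb R$ \cite[II.6.8--6.9]{BH}. Repeating this, we obtain an invariant closed convex set $Y\times\mathbb R^k$, $k\le d$, where $\cA$ acts by elliptic isometries on $Y$ and by translations on $\mathbb R^k$. Thus $\cA/\cA_0$ embeds in $\mathbb R^k$, with translation length as the Euclidean norm. The image is discrete, and conjugation preserves the norm. Finally, finite subgroups of $\mathrm{GL}_d(\Z)$ have bounded order.

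(b): Let $S$ fix $x$, and let the orbit $\langle v\rangle x$ lie within distance $\rho$ of $x$. Let $\Omega$ be the closed ball of radius $(d+1)\rho$ about $x$. Any $d+1$ of the $S$-conjugates of $v$ generate a group whose orbit through $x$ lies in $\Omega$, so they have a common fixed point in $\Omega$. By Helly's theorem for $d$-dimensional CAT(0) complexes \cite{F}, so does any finite set of them. Bounded closed convex subsets of $X$ with the finite intersection property have a common point. Hence the group $\cA$ generated by all the $S$-conjugates is bounded, and so is the orbit $\langle S,v\rangle x=\cA x$.
\end{proof}

\section{Root groups as definable sets}

Assume (H), and regard $(G,T)$ as a group with a predicate for $T$. We call a construction \emph{uniform} if it is given by first-order formulas that do not depend on $A$ or $K$. In this section we obtain the roots and the ground field uniformly.

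Say that $z\in G$ is \emph{$T$-commuting} if its $T$-conjugates commute pairwise.

\begin{lm}\label{Roots}
The subgroup $N$ and the family of root groups are uniformly definable in $(G,T)$.
\end{lm}

\begin{proof}
Lemma \ref{Cent} defines $N$, the family of subgroups $\ker\al$, and their centralizers $TG_\al$. The group $G_\al$ is the set of products of four commutators in $TG_\al$. Indeed, each root element is a commutator, and each element of $\SL_2(K)$ is a product of four elementary matrices.

A matrix $\left(\begin{smallmatrix}a&b\\ e&f\end{smallmatrix}\right)$ in $\SL_2(K)$ commutes with all its diagonal conjugates only if $be=(a-f)b=(a-f)e=0$. So the $T$-commuting elements of $G_\al$ are those that are diagonal or, up to sign, unitriangular. Hence $U_\al\cup U_{-\al}$ is the set of all $[t,z]$ with $t\in T$ and $z\in G_\al$ $T$-commuting. Two nontrivial elements of this set lie in the same root group if and only if they commute.
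\end{proof}

We may thus quantify over roots, a root being represented by any nontrivial element of its root group. The reflection $r_\al$ acts on $T$ as conjugation by $m(u)$, for $1\neq u\in U_\al$.

For nontrivial $u=x_\al(a)$ and $u'=x_\al(a')$, put
$$u'/u:=m(u')m(u)^{-1}=h_\al(a'/a).$$
Let $K_\al$ be the group $T\cap G_\al$ with a zero adjoined. For fixed $u$, the map $u'\mapsto u'/u$, with $1\mapsto0$, is a bijection $U_\al\to K_\al$. It transports the group law of $U_\al$ to an addition on $K_\al$ that does not depend on $u$. This makes $K_\al$ a field, defined uniformly from $\al$. We identify it with $K$ by means of $h_\al$. Conjugation by $N$ respects these identifications, since $w(h_\al(a))=h_{w\al}(a)$.

\section{First-order versus weak second-order}

We continue to assume (H). Our next task is to quantify over the finite subsets of the fields $K_\al$.

Call $v\in G$ \emph{admissible} if, for every $t\in T$ with $C_G(t)=T$, there is a $T$-commuting $z$ with $v=[t,z]$. Call a nontrivial root element $u$ a \emph{component} of $v$ if, for some $t\in T$, the element $u^{-1}vt$ commutes with $u$ and is conjugate to an element of $T$. Both notions are uniformly definable.

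In the second definition, $\Ad u$ is the unipotent part of the locally finite operator $\Ad(vt)$. Note that a nontrivial root element $u$ is determined by $\Ad u$. Indeed, $\Ad u$ determines $C_T(u)$, hence the group $G_\al$ containing $u$, and hence $u$.

\begin{lm}\label{Finite}
An admissible element has only finitely many components.
\end{lm}

\begin{proof}
Let $v$ be admissible and let $M$ be as in Lemma \ref{CAT}. By Lemma \ref{Cent}(a), applied to $c^M$, we have $v=[(\lambda\ot c)^M,z]$ with $z$ $T$-commuting. The $T$-conjugates of $z$ generate an abelian group that contains $v$ and is normalized by $T$. So $v$ is $T$-commuting, and it is elliptic by Lemma \ref{CAT}(a). By Lemma \ref{CAT}(b), the group $\langle T,v\rangle$ is bounded.

It suffices to show that the operators $\Ad(vt)$, $t\in T$, have only finitely many unipotent parts. They lie in an algebraic group as in Proposition \ref{Alg}. We may therefore compute in $\mathrm{End}(V)$, where $V\subseteq\g\ot\overline K$ is a faithful finite dimensional module for that group.

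Let $R\subseteq\mathrm{End}(V)$ be the commutative unital algebra generated by the $T$-conjugates of $v$, and let $\m$ be its radical. The action of $T$ on $R$ is diagonalizable, so only finitely many fixed subalgebras $R^t$ occur. The action on $R/\m$ is trivial, since $\Ad T$ has connected Zariski closure.

For $t\in T$, let $\varphi_t$ be the endomorphism $y\mapsto[t,y]$ of $R^\times$. Each quotient $\m^j/\m^{j+1}$ is the direct sum of the kernel and the image of $t-1$, and its fixed vectors lift to fixed vectors in $\m^j$. Induction along the subgroups $1+\m^j$ therefore gives
$$R^\times=(R^t)^\times\times\varphi_t(R^\times).$$
Let $\pi_t$ be the projection onto the first factor. It commutes with the action of $T$. If $R^{t'}=R^t$, it follows that $\pi_t$ kills $\varphi_{t'}(R^\times)$, so $\pi_{t'}=\pi_t$. Hence $f=\pi_t(v)$ takes only finitely many values.

Write $v=f\varphi_t(y)$. Then $vt=f\cdot y^{-1}ty$, where the second factor is semisimple and commutes with $f$. So $vt$ has the same unipotent part as $f$.
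\end{proof}

\begin{lm}\label{Code}
Let $\gamma_1,\dots,\gamma_k$ be as in Lemma \ref{Commute}, and let $v=\prod_jx_{\gamma_j}(a_j)$ with $a_j\in K^\times$. Then $v$ is admissible, and its components are exactly its $k$ factors.
\end{lm}

\begin{proof}
For $t\in T$, write $v=v_1v_2$, where $v_1$ collects the factors with $\gamma_j(t)=1$. Then $v_2=[t,z]$, where $z$ is the product of the elements $x_{\gamma_j}\bigl(a_j/(\gamma_j(t)-1)\bigr)$ over the other indices. If $C_G(t)=T$, then $v_1=1$, so $v$ is admissible.

In general $vt=v_1\cdot z^{-1}tz$, and these two factors commute. Taking $t=t_{\gamma_j}$ as in Lemma \ref{Cent}(b) shows that $x_{\gamma_j}(a_j)$ is a component. Conversely, let $u\in U_\gamma$ be a component. Then $\Ad u=\Ad v_1$ for some $t$. So $v_1$ is nontrivial and commutes with $t_\gamma$. Hence $v_1$ has a single factor, and $u=v_1$.
\end{proof}

\begin{thm}\label{WSO}
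Every weak second-order formula about the field $K_\beta$ is equivalent, uniformly, to a first-order formula about $(G,T)$ with the root $\beta$ as a parameter.
\end{thm}

\begin{proof}
For admissible $v$ and $v'$, let $F(v,v')$ be the set of $h\in K_\beta^\times$ with the following property: there are $\nu\in N$, a component $u$ of $v$ and a component $u'$ of $v'$ such that
$$u,u'\in\nu U_\beta\nu^{-1}\quad\text{and}\quad u'/u=\nu h\nu^{-1}.$$
The pair $(u,u')$ determines $h$, so $F(v,v')$ is finite by Lemma \ref{Finite}. By Lemma \ref{Code}, the elements $v=\prod_j x_{\gamma_j}(1)$ and $v'=\prod_j x_{\gamma_j}(a_j)$ give $F(v,v')=\{a_1,\dots,a_k\}$. Thus the sets $F(v,v')$ and $F(v,v')\cup\{0\}$ are exactly the finite subsets of $K_\beta$. A quantifier over finite subsets can therefore be replaced by quantifiers over $v$ and $v'$.
\end{proof}

In particular, the relation ``$y$ is a positive power of $x$'' on $K_\beta^\times$ is uniformly definable. It says that there is a finite set $F\ni x$ such that $y$ lies in every $F'\subseteq F$ with $x\in F'$ and $xF'\cap F\subseteq F'$. Having infinite order is then uniformly definable as well.

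\section{Recognizing the torus}

Suppose that $G=G_A(K)$ satisfies (H), and let $G'=G_B(K')$ be arbitrary. In this section we remove the predicate for $T$.

A \emph{frame} in a group is a tuple $(t_1,\dots,t_n,\nu_1,\dots,\nu_n,u)$ such that:
\begin{itemize}
\item[(F1)] The $t_i$ commute, and $\nu_jt_i\nu_j^{-1}=t_it_j^{-a_{ij}}$ for all $i,j$.
\item[(F2)] The homomorphism $\tau$ on $Q\ck$ with $\tau(\al_i\ck)=t_i$ maps $\Rad$ into the centre.
\item[(F3)] If $\chr K=0$, then $t_1ut_1^{-1}=u^4$.
\item[(F4)] No positive power of $t_1$ commutes with $u$.
\end{itemize}
Condition (F1) says that $\nu_j\tau(\mu)\nu_j^{-1}=\tau(r_{\al_j}\mu)$. The group $G$ has the \emph{standard frame} $t_i=h_{\al_i}(c)$, $\nu_i=m_i$, $u=x_{\al_1}(1)$, where we take $c=2$ in characteristic $0$. For this frame, the centralizer of the $t_i$ is $T$, by Lemma \ref{Cent}(a).

\begin{prop}\label{Frame}
Suppose that $G'$ contains a frame, and that $\chr K=0$ or $\chr K'>0$. Then $(B,K')$ satisfies {\rm(H)} and $\rank A\le\rank B$. If the ranks are equal, the centralizer of $t_1,\dots,t_n$ in $G'$ is conjugate to $T'$.
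\end{prop}

\begin{proof}
Let $\Gamma=\tau(Q\ck)$. Central elements are elliptic, so $(\Gamma/\Gamma_0)\ot\Q$ is a quotient of the irreducible $W$-module $E$. By Lemma \ref{CAT}(a), $W$ acts on it through a finite group. Hence it is zero, and $\Gamma$ is bounded. After conjugation, we may assume that $\Gamma\subseteq H$, with $H\subseteq G'$ and $\bH=\bL\ltimes\bU$ as in Proposition \ref{Alg}. By (F4), the element $\Ad t_1\in\bH(K')$ has infinite order. So $K'$ is not locally finite.

Let $\bD$ be the identity component of the Zariski closure of $\Ad\Gamma$. It is a commutative $K'$-group, and its unique maximal torus $\bS$ is defined over $K'$.

We claim that $\bS\ne1$. Otherwise a power of $\Ad t_1$ is unipotent. If $\chr K'>0$, then $\Ad t_1$ has finite order, which we have excluded. So suppose that $\chr K'=0$, in which case (F3) applies. Being conjugate to $u^4$, the element $u$ is elliptic. By Proposition \ref{Alg}, the eigenvalues of $\Ad u$ generate a finitely generated group $\Lambda$. Since $\Lambda^4=\Lambda$, this group is finite. Thus $\Ad u^e=\exp\xi$ for some $e\ge1$ and some locally nilpotent operator $\xi$. Conjugation by $\Ad t_1$ multiplies $\xi$ by $4$, whereas all eigenvalues of $\Ad t_1$ are roots of unity. Hence $\xi=0$. Then $u^e$ is central, so $u^{4e}=u^e$. Therefore $t_1$ normalizes the finite group $\langle u\rangle$, contrary to (F4). This proves the claim.

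Choose $k\ge1$ with $\Ad\tau(kQ\ck)\subseteq\bD$. This subgroup is dense in $\bD$. Over $\overline{K'}$, each character of $\bS$ extends uniquely to $\bD$. Evaluation and (F2) thus give an embedding
\begin{equation}\label{chars}
X^*(\bS)\subseteq\Hom\bigl(kQ\ck/k\Rad,\ \overline{K'}^{\,\times}\bigr).
\end{equation}
The weights of $\bS$ on $\g'$ generate $X^*(\bS)$. Under (\ref{chars}) they become the generalized eigencharacters of $\tau(kQ\ck)$ on $\g'\ot\overline{K'}$, and these are permuted by the $\nu_j$. So $X^*(\bS)$ is stable under $W$. After tensoring with $\Q$, the right side of (\ref{chars}) is a direct sum of copies of $E^*$. Hence $X^*(\bS)\ot\Q$ is a nonzero sum of copies of $E^*$, and
$$\rank A\le\dim\bS\le\dim\bT'=\rank B.$$
As $W$ acts with infinite image, $\bS$ has infinitely many weights on $\g'$, and therefore so does $\bT'$. In finite or affine type, the roots restrict to only finitely many linear forms on the coroot lattice. So $B$ has indefinite type.

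Now suppose that the ranks are equal. Then $\bS$ is a maximal torus of $\bH$, and $X^*(\bS)\ot\Q\simeq E^*$. Since $\Ad\Gamma$ consists of $K'$-points, the absolute Galois group of $K'$ acts in (\ref{chars}) through the values of the characters. So it commutes with $W$, and by absolute irreducibility it acts by scalars.

On the other hand, $\bS$ projects isomorphically onto a maximal torus of $\bL$. This torus contains the connected centre of $\bL$, which is split. That centre is nontrivial: the sum of the images of $\lambda'$ under the finite group $W'_J$ is killed by $\al'_j$ for $j\in J$, while $\al'_i$ is positive on it for $i\notin J$. The Galois group therefore fixes a nonzero cocharacter of $\bS$. So the scalars are trivial and $\bS$ is split. After a further conjugation, $\bS=\bT'$.

If $g\in G'$ centralizes $\Gamma$, then $\Ad g$ commutes with the Zariski closure of $\Ad\Gamma$, and so with $\Ad T'$. By Lemma \ref{Cent}(a), $g\in T'$. In particular $\Gamma\subseteq T'$, and the centralizer of $\Gamma$ is exactly $T'$.
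\end{proof}

This leads to the first main theorem.

\begin{thm}\label{Torus}
Suppose that $(A,K)$ satisfies {\rm(H)} and that $G_A(K)\equiv G_B(K')$. Then $(B,K')$ satisfies {\rm(H)}, and
$$(G,T)\equiv(G',T'),\qquad K\eqw K'.$$
\end{thm}

\begin{proof}
If $\chr K=p>0$, a root group of $G$ contains elementary abelian $p$-groups of every finite rank, and so $G'$ does too. If $\chr K'=0$, such a subgroup of $G'$ embeds, modulo its intersection with $Z'\subseteq T'$, in one of the finitely many linear groups $\bL(K')$ of Proposition \ref{Alg}. This bounds its rank. Hence $\chr K=0$ or $\chr K'>0$.

Conditions (F1)--(F3) are first-order. To treat (F4), take the formula supplied by Theorem \ref{WSO} that defines, from $t_1$ and $u$ in the standard frame, the set of positive powers of $t_1$. Replace the predicate for $T$ in it by the centralizer of the $t_i$. For any tuple in any group, the new formula defines some set $Y$. Let (F4$'$) say that $t_1\in Y$, that $t_1Y\subseteq Y$, and that no element of $Y$ commutes with $u$. This is a first-order condition. It holds for the standard frame, and in any group it implies (F4).

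Let $\psi$ be a sentence true in $(G,T)$. Then $G$ has a tuple satisfying (F1)--(F3) and (F4$'$) for which $\psi$ holds when the predicate is read as the centralizer of the $t_i$. So $G'$ has such a tuple as well. By Proposition \ref{Frame}, $(B,K')$ satisfies (H) and $\rank A\le\rank B$. We may now exchange the two groups, so the ranks are equal. The centralizer in $G'$ is then conjugate to $T'$, and $\psi$ holds in $(G',T')$. The last assertion follows from Theorem \ref{WSO}.
\end{proof}

\section{A necessary condition on the matrices}

We next compare $A$ and $B$. In characteristic $p$ we must allow for Frobenius twists, as in the isomorphism problem \cite{C}. They are controlled by the following lemma.

\begin{lm}\label{Frob}
Let $x,y$ have infinite multiplicative order in a field of characteristic $p>0$. Suppose that $x^b=y^a$ and $(x+1)^b=(y+1)^a$ for nonzero integers $a,b$. Then $q=b/a$ lies in $p^{\Z}$, and $y=x^q$.
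\end{lm}

\begin{proof}
Replacing $x$ and $y$ by images under powers of Frobenius, we reduce to the case $p\nmid ab$. Then $x$ is transcendental over $\mathbb F_p$, and $y$ is separable over $\mathbb F_p(x)$. With $y'=dy/dx$, logarithmic differentiation gives $b/x=ay'/y$ and $b/(x+1)=ay'/(y+1)$. Dividing one equation by the other gives $x=y$, and then $a=b$.
\end{proof}

\begin{thm}\label{Matrix}
Suppose that $(A,K)$ satisfies {\rm(H)} and that $G_A(K)\equiv G_B(K')$.
\begin{itemize}
\item[\rm(a)] If $\chr K=0$, or $K$ is imperfect, or $\chr K$ divides no nonzero $a_{ij}$ with $i\ne j$, then $A\sim B$.
\item[\rm(b)] In all cases, if $K'=K$, then $G_A(K)\simeq G_B(K)$.
\end{itemize}
\end{thm}

\begin{proof}
Let $\sigma$ assert the existence of roots $\beta_1,\dots,\beta_n$, elements $c_i\in K_{\beta_i}^\times$ of infinite order, and $s\in T$ with the properties below. Here $h_i=h_{\beta_i}$, $r_i=r_{\beta_i}$ and $t_i=h_i(c_i)$.
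\begin{itemize}
\item[(S1)] Multiplication $\prod_iK_{\beta_i}^\times\to T$ is bijective.
\item[(S2)] For $i\ne j$ we have $r_j(h_i(c_i))=h_i(c_i)h_j(c_j)^{-a_{ij}}$. The same holds with $c_i+1$ and $c_j+1$ in place of $c_i$ and $c_j$.
\item[(S3)] If $\chr K=0$, each $c_i$ equals $2$. If $K$ is imperfect of characteristic $p$, no $c_i$ is a $p$th power.
\item[(S4)] For every $w\in W$, we have $s\,w(s)^{-1}=\prod_it_i^{k_i}$ with integers $k_i\ge0$.
\item[(S5)] For every $w\ne1$, there are $i$ and $k\ge1$ with $(r_iw)(s)=t_i^k\,w(s)$.
\end{itemize}
By Theorem \ref{WSO}, $\sigma$ is a first-order sentence with this meaning in every pair satisfying (H). It holds in $(G,T)$, with $\beta_i=\al_i$, $c_i=c$ for a suitable $c$, and $s=\lambda\ot c$. Indeed, if $r_iw$ is shorter than $w$, then $r_iw\lambda-w\lambda$ is a positive multiple of $\al_i\ck$. This gives (S5), and (S4) follows by induction on length.

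By Theorem \ref{Torus}, $\sigma$ holds in $(G',T')$, and $\chr K'=\chr K$. Take witnesses there, and put $e_{ij}=\beta_j(\beta_i\ck)$. Condition (S2) reads
$$c_i^{\,e_{ij}}=c_j^{\,a_{ij}},\qquad (c_i+1)^{e_{ij}}=(c_j+1)^{a_{ij}}.$$
So $e_{ij}=0$ if and only if $a_{ij}=0$. In characteristic $0$, (S3) gives $e_{ij}=a_{ij}$. In characteristic $p$, Lemma \ref{Frob} gives, for $a_{ij}<0$,
\begin{equation}\label{twist}
e_{ij}=q_{ij}a_{ij},\qquad c_j=c_i^{\,q_{ij}},\qquad q_{ij}=q_{ji}^{-1}\in p^{\Z}.
\end{equation}
In either case $e_{ij}\le0$ for $i\ne j$.

By (S1), the $\beta_i\ck$ are linearly independent and the exponents in (S4) are unique. By (S5), the sum of these exponents for any $w\ne1$ is lowered on passing to some $r_iw$. By induction, the $r_i$ generate $W'$. Lemma \ref{Base} now shows that $\beta_i=\pm w\al'_{\pi(i)}$ for a bijection $\pi$ of the index sets, a fixed sign and a fixed $w\in W'$. Hence $B\sim(e_{ij})$.

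(a): Characteristic $0$ has been dealt with. If $K$ is imperfect, (S3) and (\ref{twist}) force $q_{ij}=1$. The same is true if $p\nmid a_{ij}a_{ji}$, since $e_{ij}$ and $e_{ji}$ are integers.

(b): By (a), we may assume that $K$ is perfect of characteristic $p$. Let $a_{ij}<0$. By Lemma \ref{Frob}, the pairs of elements of infinite order that satisfy the two equations of (S2) are exactly the pairs $(x,x^{q_{ij}})$. Every element of $K$ is a difference of two elements of infinite order. So the map $x\mapsto x^{q_{ij}}$ from $K_{\beta_i}$ to $K_{\beta_j}$ is defined by a formula depending only on $A$. Composing along fixed paths in the diagram of $A$, we obtain definable maps $\theta_i:K_{\beta_1}\to K_{\beta_i}$. They have the form $a\mapsto a^{q_i}$, where $q_i\in p^\Z$ depends only on $\pi$. For the standard witnesses in $G$, the same formulas define identity maps.

Given $1\ne u_i\in U_{\beta_i}$, define $y_i(a)\in U_{\beta_i}$ by $y_i(a)/u_i=\theta_i(a)$. Let $\Sigma$ be a finite set of the schemes (G5) for $A$. Add to $\sigma$ the assertion that, for some $u_i$, the elements $y_i(a)$ and $m(u_i)$ satisfy all instances of $\Sigma$. The resulting sentence holds in $(G,T)$, and hence in $(G',T')$.

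Applying conjugation by $N'$, a diagonal automorphism and possibly the Chevalley involution, we may arrange that $\beta_i=\al'_{\pi(i)}$ and $u_i=x_{\beta_i}(1)$. There are only finitely many $\pi$, so one of them serves for every $\Sigma$. For this $\pi$ there is a homomorphism $\phi:G\to G'$ with
$$\phi(x_{\al_i}(a))=x_{\al'_{\pi(i)}}(a^{q_i}),\qquad\phi(m_i)=m'_{\pi(i)}.$$
It is onto, and it maps $T$ bijectively onto $T'$. By (\ref{twist}), $e_{ij}e_{ji}=a_{ij}a_{ji}$, so $\phi$ induces an isomorphism of Coxeter systems $W\to W'$. Hence $\phi$ is injective on $N$ and maps $U^\pm$ into $U'^\pm$. By (G2), its kernel lies in $U^+\cap U^-=1$.
\end{proof}

\section{Elementary equivalence of Kac-Moody groups}

It remains to see that the necessary conditions we have found are sufficient. This needs no assumption on the type of the matrix.

\begin{prop}\label{Conv}
If $K$ is infinite and $K\eqw K'$, then $G_B(K)\equiv G_B(K')$ for every $B$.
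\end{prop}

\begin{proof}
For a finite subset $F$ of an infinite field, some map $(x_1,\dots,x_k)\mapsto\sum_iy^ix_i$ is injective on $F^k$. So weak second-order logic can quantify over finite relations, and hence over finite structures labelled by field elements. As is standard (see \cite{KMS}), it can then speak of finite sequences, of the natural numbers with their recursively enumerable relations, and of the values of integer Laurent polynomials. The formulas involved do not depend on the field.

By (G5), an element of $G_B(K)$ is represented by a finite sequence of generators. Two sequences represent the same element if and only if they are joined by a finite derivation using instances of the schemes. This is a weak second-order condition that does not depend on $K$. So each first-order sentence about the group translates into one weak second-order sentence about the field.
\end{proof}

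Our second main theorem now follows.

\begin{thm}\label{Main}
Let $A$ and $B$ be indecomposable generalized Cartan matrices, with $A$ of indefinite type. Let $K$ and $K'$ be fields, with $K$ not algebraic over a finite field. Then
$$G_A(K)\equiv G_B(K')\iff K\eqw K'\ \text{ and }\ G_A(K)\simeq G_B(K).$$
If $\chr K=0$, or $K$ is imperfect, or $\chr K$ divides no nonzero off-diagonal entry of $A$, then
$$G_A(K)\equiv G_B(K')\iff K\eqw K'\ \text{ and }\ A\sim B.$$
\end{thm}

\begin{proof}
Both implications from right to left follow from Proposition \ref{Conv}. Suppose that $G_A(K)\equiv G_B(K')$. Then $K\eqw K'$ by Theorem \ref{Torus}, and so $G_A(K)\equiv G_B(K)$ by Proposition \ref{Conv}. Now apply Theorem \ref{Matrix}.
\end{proof}

For familiar fields, the condition $K\eqw K'$ is easy to make explicit.

\begin{cor}
Let $A$, $B$, $K$ and $K'$ be as in Theorem \ref{Main}.
\begin{itemize}
\item[\rm(a)] Suppose that $K$ and $K'$ are algebraically closed. Then $G_A(K)\equiv G_A(K')$ if and only if the two fields have the same characteristic and their transcendence degrees are equal or both infinite.
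\item[\rm(b)] If $K$ is finitely generated, then $G_A(K)\equiv G_B(K')$ if and only if the two groups are isomorphic.
\end{itemize}
\end{cor}

\begin{proof}
(a): Algebraic independence of a tuple over the prime field is a weak second-order property, which gives necessity. Algebraically closed fields of the same characteristic and the same finite transcendence degree are isomorphic. If both degrees are infinite, the isomorphisms between finitely generated subfields form a back-and-forth system, and such a system preserves weak second-order sentences.

(b): A weak second-order sentence says that the field is generated by a tuple with a prescribed ideal of polynomial relations over $\Z$. So $K\eqw K'$ implies $K\simeq K'$.
\end{proof}

\begin{rem}
(a) Theorem \ref{Torus} shows that a group of indefinite type over a locally finite field is never elementarily equivalent to one over a field that is not locally finite. So the only pairs of groups of indefinite type not covered by Theorem \ref{Main} are those with both fields locally finite, which is the setting of \cite{MP}.

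(b) We have not treated pairs of affine groups. In affine type, $W$ acts on $E$ through a finite group, and the proof of Proposition \ref{Frame} does not apply.
\end{rem}

\end{document}
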